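\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\up}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Record process on a general real tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abraham and Delmas proved that the number of cuts needed to isolate the root
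in the subtree of the Brownian tree spanned by $n$ random leaves, divided by
the length of this subtree, converges a.s. to the mean separation time. We
determine when this holds for an arbitrary measured real tree and an arbitrary
increasing sequence of subtrees. Convergence in probability amounts to weak
convergence of the normalized length measures and convergence of the means.
This does not imply a.s. convergence. For the cuts made before a finite time,
we give a deterministic necessary and sufficient condition for a.s.
convergence. For the total number of cuts, a uniform integrability condition
must be added. We also prove the a.s. convergence and a central limit theorem
for every compact L\'evy tree cut along its skeleton.
\end{abstract}

\keywords{real tree, L\'evy tree, records, cutting down a tree, small covers}
\subjclass[2020]{60J80, 60F15, 60G55}

\maketitle

\section{Introduction}

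Meir and Moon \cite{mm} asked how many steps it takes to destroy a finite
rooted tree when, at each step, a uniform edge is removed and only the
component of the root is kept. Janson \cite{j} interpreted this number as a
number of records along the branches, and found its limit in distribution for
conditioned Galton-Watson trees with finite variance. Abraham and Delmas
\cite{ad1}, Addario-Berry, Broutin and Holmgren \cite{abh} and Bertoin and
Miermont \cite{bm} then constructed this limit from the Aldous-Pitman
fragmentation \cite{ap} of the Brownian continuum random tree (CRT).

The result of \cite{ad1} is pathwise. Marks fall on the tree $\ct$ at rate one
per unit of length, and $\theta(x)$ is the first time at which a mark separates
$x$ from the root. A mark is a record if it falls on the part of the tree which
is still connected to the root. Let $T_n^*$ be the subtree spanned by $n$
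points sampled from the mass measure $m$, without the edge leading to the root.
Let $L_n$ be its length and $X_n^*$ the number of records it carries. On the
CRT, $L_n\sim\sqrt{2n}$ and a.s.
\begin{equation}\label{eq:AD}
\lim_{n\to\infty}\frac{X_n^*}{L_n}=\Theta,\qquad\text{where }
\Theta=\int_\ct\theta(x)\,m(dx).
\end{equation}
Hoscheit \cite{h} showed that the fluctuations of $X_n^*$ are mixed Gaussian,
of order $n^{1/4}$. Both proofs rely on the explicit law of the CRT. Identities
or limits in distribution are known for other models: L\'evy trees \cite{ad2},
stable Galton-Watson trees \cite{d} and inhomogeneous CRTs \cite{bw}. For
general trees, L\"ohr, Voisin and Winter \cite{lvw} proved that the law of the
pruning process depends continuously on the tree.

Our purpose is to find the exact range of validity of \eqref{eq:AD}. We take
any complete separable real tree, any probability measure $m$ on it, and any
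increasing sequence of subtrees with finite lengths $L_n\to\infty$. Let $\nu_n$
be their normalized length measures. The intuition given in \cite{ad1} for
\eqref{eq:AD} is that $\nu_n$ converges weakly to $m$. We show that this is the
right condition for convergence in probability. Indeed, \eqref{eq:AD} holds in
probability if and only if $\nu_n\to m$ weakly and the means converge (Theorem
\ref{theo:total}). If the root is itself sampled from $m$, weak convergence
alone is necessary and sufficient (Corollary \ref{cor:root}).

For a.s. convergence the intuition fails, even on a compact tree with points
sampled from $m$ (Example \ref{ex:sample}). The reason is that $\theta$ is very
discontinuous: a few marks far out in the tree may remove a fixed fraction of
$\nu_n$ for some large $n$. Theorem \ref{theo:finite} gives the missing
condition. The rescaled numbers of records before finite times converge a.s. if
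and only if $\nu_n\to m$ weakly and these harmful finite sets of cuts can be
covered by a family of small volume. The necessity of this deterministic
condition rests on a continuous version of the theorem of Park and Pham
\cite{pp} on selector processes, which we prove by the method of Bednorz,
Martynek and Meller \cite{bmm}.

The total number of records converges a.s. if and only if, in addition, the
late records are negligible (Theorem \ref{theo:total}). This last condition is
automatic when the subtrees stay away from the root of a compact tree. We do
not have a deterministic equivalent of it in general. Proposition
\ref{prop:criteria} gives two deterministic sufficient conditions, and examples
show that both are sharp.

Finally, we consider every compact L\'evy tree, with branching mechanism $\psi$
and mass $\sigma$. Setting $c_n=\sigma\psi^{-1}(n/\sigma)$, we prove in Theorem
\ref{theo:levy} that
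\[
\frac{X_n^*}{c_n}\xrightarrow{\text{a.e.}}\Theta
\qquad\text{and}\qquad
\frac{X_n^*-c_n\Theta}{\sqrt{c_n\Theta}}\xrightarrow{(d)}G,
\]
with $G$ standard Gaussian. No regular variation is assumed, and the quadratic
case gives back the theorems of \cite{ad1} and \cite{h}. Our marks follow the
length measure, as in the cutting of edges. Outside the quadratic case this
differs from the pruning of \cite{ad2}, which also marks the branching points.

Section \ref{sec:def} introduces the trees and the records. General trees are
treated in Section \ref{sec:general} and L\'evy trees in Section
\ref{sec:levy}. The Appendix contains the martingale estimates.

\section{Real trees and the record process}\label{sec:def}

\subsection{Real trees}

Let $(\ct,d)$ be a complete separable real tree with root $\emptyset$. We write
$h(x)=d(\emptyset,x)$, and $z\preceq x$ if $z$ lies on the path
$\lb\emptyset,x\rb$. For $z\in\ct$ and $Z\subset\ct$, we set
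\[
\ct_z=\{x:\ z\preceq x\}\qquad\text{and}\qquad\up{Z}=\bigcup_{z\in Z}\ct_z .
\]
Thus $\up Z$ is the part removed by cutting at the points of $Z$. A
\emph{finite subtree} is a set
$\ct(x_1,\dots,x_k)=\bigcup_i\lb\emptyset,x_i\rb$. We fix a dense sequence, and
denote by $R_j$ the finite subtree spanned by its first $j$ terms. The length
measure $\ell$ is diffuse and is carried by $\bigcup_jR_j$.

\subsection{The mark process}

The marks $(z,q)$ are the atoms of a Poisson point measure on
$\ct\times(0,\infty)$ with intensity $\ell(dz)\,dq$. Let $W_t$ be the set of
locations of the marks with $q\le t$, and let $\cf_t$ be the $\sigma$-field
generated by these marks. The separation time
\[
\theta(x)=\inf\{t:\ x\in\up{W_t}\}
\]
is exponential with parameter $h(x)$. A mark $(z,q)$ is a \emph{record} if there
is no mark $(z',q')$ with $z'\preceq z$ and $q'<q$.

We fix a Borel probability measure $m$ on $\ct$ and a non-decreasing sequence of
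Borel sets $S_n$ with $0<L_n=\ell(S_n)<\infty$ and $L_n\to\infty$. We set
$\nu_n=\ell(\cdot\cap S_n)/L_n$. The main example is $S_n=T_n^*$, the convex
hull of i.i.d. points $U_1,\dots,U_n$, on which we condition.

For $t\in(0,\infty]$, let $X_n(t)$ be the number of records in
$S_n\times(0,t]$, and set
\[
A_n(t)=\int_{S_n}\theta\wedge t\;d\ell,\qquad
Y_n(t)=\int\theta\wedge t\;d\nu_n,\qquad
\Theta(t)=\int\theta\wedge t\;dm .
\]
We omit $t$ when $t=\infty$. Notice that $Y_n(t)=A_n(t)/L_n$ and
\begin{equation}\label{eq:Y}
Y_n(t)=\int_0^t\big(1-\nu_n(\up{W_s})\big)\,ds,
\end{equation}
with the same formula for $\Theta(t)$ and $m$.

Records fall on $S_n$ at rate $\ell(S_n\cap\{\theta\ge q\})$ at time $q$, so
$A_n$ is the compensator of $X_n$ in the filtration $(\cf_t)$. As in \cite{ad1}
and \cite{h}, the first step is to replace $X_n$ by $A_n$. The next lemma is
proved in the Appendix. Below, $G$ is a standard Gaussian variable independent
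of everything else, and stable convergence means convergence in law jointly
with any function of the marks.

\begin{lem}\label{lem:comp}
Let $t\in(0,\infty]$ and $c_n\to\infty$. Assume that $\E[A_n(t)]<\infty$ for
all $n$.
\begin{enumerate}
\item[(i)] If one of the sequences $X_n(t)/c_n$ and $A_n(t)/c_n$ is tight, then
both are bounded in every $L^p$, $p<\infty$, and their difference tends to $0$
a.s.
\item[(ii)] If $t=\infty$ and $A_n/c_n$ converges in probability to a finite
variable $\Xi$, then $(X_n-A_n)/\sqrt{c_n}$ converges stably to
$\sqrt\Xi\,G$.
\end{enumerate}
\end{lem}

\section{Convergence on a general tree}\label{sec:general}

\subsection{Statement of the main results}

The \emph{volume} of a universally measurable family $\cg$ of finite subsets of
$\ct$ is
\[
\vol(\cg)=\sum_{k\ge0}\frac1{k!}\,
\ell^{\otimes k}\big\{(z_1,\dots,z_k):\ \{z_1,\dots,z_k\}\in\cg\big\}.
\]
It is the mean number of members of $\cg$ contained in $W_1$. We say that $\cg$
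\emph{covers} a family $\ca$ if every member of $\ca$ contains a member of
$\cg$. The \emph{cost} of $\ca$ is the infimum of the volumes of its covers. Set
\[
\ca_j(\varepsilon)=\Big\{Z\subset\ct\setminus R_j\text{ finite}:\
\sup_n\nu_n(\up Z)>\varepsilon\Big\}.
\]
We consider two deterministic conditions:
\begin{enumerate}
\item[(W)] $\nu_n\to m$ weakly;
\item[(C)] $\lim_{j\to\infty}\cost(\ca_j(\varepsilon))=0$ for every
$\varepsilon>0$.
\end{enumerate}

\begin{theo}\label{theo:finite}
The convergence $X_n(t)/L_n\to\Theta(t)$ holds for every $t<\infty$:
\begin{enumerate}
\item[(i)] in probability, if and only if \textup{(W)} holds;
\item[(ii)] almost surely, if and only if \textup{(W)} and \textup{(C)} hold.
\end{enumerate}
\end{theo}

For the total number of records we need the variables to be integrable, that
is,
\begin{equation}\label{eq:int}
\int\frac{dm}{h}<\infty\qquad\text{and}\qquad
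\int\frac{d\nu_n}{h}<\infty\quad\text{for all }n.
\end{equation}
This is no restriction: by the estimates of the Appendix, if
\eqref{eq:int} fails then $\Theta$ or some $X_n$ is infinite with positive
probability. We introduce two more conditions:
\begin{enumerate}
\item[(M)] $\int d\nu_n/h\to\int dm/h$, that is $\E[X_n]/L_n\to\E[\Theta]$;
\item[(R)] a.s., $\lim_{t\to\infty}\limsup_n\int(\theta-t)_+\,d\nu_n=0$.
\end{enumerate}
We also set $D_n=\|Y_n-\Theta\|_2$. Computing $\E[\theta(x)\theta(y)]$ by lack
of memory, as in the moment formula of \cite{j,ad1}, gives the explicit
expression
\[
D_n^2=\iint\frac{h(x)+h(y)}{h(x)\,h(y)\,\ell(\ct(x,y))}\;
(\nu_n-m)(dx)\,(\nu_n-m)(dy).
\]

\begin{theo}\label{theo:total}
Assume \eqref{eq:int}.
\begin{enumerate}
\item[(i)] The following are equivalent: $X_n/L_n\to\Theta$ in probability;
$X_n/L_n\to\Theta$ in every $L^p$, $p<\infty$; $D_n\to0$; \textup{(W)} and
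\textup{(M)} hold.
\item[(ii)] We have $X_n/L_n\to\Theta$ a.s. if and only if \textup{(W)},
\textup{(C)} and \textup{(R)} hold.
\item[(iii)] If $L_nD_n^2\to0$, then $(X_n-L_n\Theta)/\sqrt{L_n}$ converges
stably to $\sqrt\Theta\,G$.
\end{enumerate}
\end{theo}

The next proposition makes these conditions easier to use. Set
$\nu^*(z)=\sup_n\nu_n(\ct_z)$. Let $N_k$ be the number of points at height
$2^{-k}$ which have a descendant at height $2^{1-k}$. It is finite when $\ct$
is compact. For $k\ge2$ and $2^{1-k}\le h(x)<2^{2-k}$, set
$\omega(x)=\log(kN_k)$. If $(N_k)$ is bounded, then
$\omega\sim\log\log(1/h)$ near the root.

\begin{prop}\label{prop:criteria}
\begin{enumerate}
\item[(i)] If $\int\nu^*\,d\ell<\infty$, then \textup{(C)} holds. If
\textup{(C)} holds, then $\ell(\nu^*>\varepsilon)<\infty$ for all
$\varepsilon>0$.
\item[(ii)] If $\ct$ is compact, \textup{(R)} follows from
\begin{equation}\label{eq:loglog}
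\lim_{r\to0}\limsup_{n\to\infty}\int_{\{h\le r\}}\frac{\omega}{h}\,d\nu_n=0.
\end{equation}
\item[(iii)] Under \eqref{eq:int}, $X_n/L_n\to\Theta$ a.s. as soon as
\begin{equation}\label{eq:sum}
\sum_k\max\{D_n^2:\ 2^k\le L_n<2^{k+1}\}<\infty\qquad(\max\varnothing=0).
\end{equation}
\end{enumerate}
\end{prop}

Thus, on a compact tree satisfying \eqref{eq:loglog}, the a.s. convergence
\eqref{eq:AD} is equivalent to the deterministic conditions (W) and (C).

The root of the CRT behaves like a point sampled from $m$. For such roots,
condition (M) can be dropped.

\begin{cor}\label{cor:root}
Assume that $\int m(dy)/d(x,y)<\infty$ for $m$-a.e. $x$. Choose the root
according to $m$, independently of the marks. Then $X_n/L_n\to\Theta$ in
probability if and only if \textup{(W)} holds.
\end{cor}

For sampled subtrees of a bounded tree, the criteria of Theorem
\ref{theo:finite} can be read on $(\ct,m)$ alone.

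\begin{prop}\label{prop:sample}
Assume that $\ct$ is bounded and that the measure
$\big(1-(1-m(\ct_z))^n\big)\,\ell(dz)$ has total mass $\bar L_n\to\infty$. Let
$\bar\nu_n$ be this measure divided by $\bar L_n$. Take $S_n=T_n^*$, with the
$U_i$ of law $m$. Then, under the joint law of the sample and the marks,
Theorem \ref{theo:finite} holds with $\bar\nu_n$ in place of $\nu_n$ in
\textup{(W)} and \textup{(C)}.
\end{prop}

\subsection{Weak convergence}

In this subsection and the next, the $\nu_n$ may be arbitrary probability
measures. For a finite measure $\rho$ and $t<\infty$, we have
\begin{equation}\label{eq:far}
\E\big[\rho(\up{W_t\setminus R_j})\big]\le
\int1\wedge\big(t\,d(x,R_j)\big)\,\rho(dx).
\end{equation}
Hence $\rho(\up{W_t\setminus R_j})$ decreases to $0$ a.s. The set $W_t\cap R_j$
is finite, it contains the boundary of $\up{W_t\cap R_j}$, and a.s. it avoids
the atoms of $\rho$. Therefore, if $\rho_n\to\rho$ weakly, then a.s. for all $t$
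and $j$,
\begin{equation}\label{eq:near}
\rho_n(\up{W_t\cap R_j})\to\rho(\up{W_t\cap R_j}),
\quad\text{and so}\quad
\liminf_n\rho_n(\up{W_t})\ge\rho(\up{W_t}).
\end{equation}

\begin{lem}\label{lem:W}
Condition \textup{(W)} holds if and only if $Y_n(t)\to\Theta(t)$ in $L^1$ for
all $t<\infty$. It also holds if \eqref{eq:int} is satisfied and
$Y_n\to\Theta$ in $L^1$.
\end{lem}

\begin{proof}
Assume (W). The integrand in \eqref{eq:far} is bounded and continuous. Hence
\eqref{eq:far} and \eqref{eq:near} give
$\nu_n(\up{W_s})\to m(\up{W_s})$ in $L^1$, and we conclude with \eqref{eq:Y}.

For the other two assertions, let $R$ be a finite subtree, and set
\[
f_{R,t}(x)=\frac1t\int_0^te^{-s\,d(x,R)}\,ds .
\]
The event $H=\{W_t\cap R=\varnothing\}$ has positive probability, and
\[
\E[\theta(x)\wedge t\mid H]=tf_{R,t}(x),\qquad
\E[\theta(x)\mid H]-\E[\theta(x)]=tf_{R,t}(x)\Big(1-\frac{d(x,R)}{h(x)}\Big).
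\]
So in both cases we have, for all $R$ and $t$,
\begin{equation}\label{eq:test}
\int w_Rf_{R,t}\,d\nu_n\to\int w_Rf_{R,t}\,dm,
\end{equation}
where $w_R=1$ in the first case and $w_R=1-d(\cdot,R)/h\in[0,1]$ in the second.

As $j\to\infty$, $w_{R_j}f_{R_j,1}\to1$ $m$-a.e. On
$\{d(\cdot,R_j)>\varepsilon\}$ this function is at most
$(1-e^{-\varepsilon})/\varepsilon<1$. Thus
\[
\lim_j\limsup_n\nu_n\big(d(\cdot,R_j)>\varepsilon\big)=0 .
\]
Since $R_j$ is compact and $\ct$ is complete, $(\nu_n)$ is tight.

Let $m'$ be a limit point. In the second case $\int dm'/h<\infty$ by Fatou's
lemma, so $w_R$ is continuous $m'$-a.e. By \eqref{eq:test}, $w_Rf_{R,t}$ has the
same integral under $m$ and $m'$. Let $F$ be a closed connected set containing
the root. Letting $R$ increase to a dense subset of $F$, and then $t\to\infty$,
we get $m'(F)=m(F)$. These sets $F$ form a $\pi$-system. It contains the balls
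$\{h\le r\}$ and the complements of the sets $\ct_z\setminus\{z\}$, so it
generates the Borel $\sigma$-field. Hence $m'=m$.
\end{proof}

\subsection{The covering condition}

Set $\Delta_j(t)=\sup_n\nu_n(\up{W_t\setminus R_j})$, which is non-increasing in
$j$. The threshold function used in the next proof comes from \cite{bmm}, and
the idea of minimal fragments from \cite{pp}. Working directly with the Poisson
measure allows for an infinite family of measures $\nu_n$.

\begin{lem}\label{lem:cover}
Condition \textup{(C)} holds if and only if $\Delta_j(t)\to0$ a.s. for every
$t<\infty$.
\end{lem}

\begin{proof}
If $\Delta_j(1)>\varepsilon$, then $W_1$ contains a member of
$\ca_j(\varepsilon)$, and hence a member of each of its covers. So
$\P(\Delta_j(1)>\varepsilon)\le\cost(\ca_j(\varepsilon))$. The set $W_t$ is
contained in a union of $\lceil t\rceil$ copies of $W_1$, and $\Delta_j$ is
subadditive in this set. This proves the direct implication.

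For the converse, fix $\varepsilon>0$ and $K>4$. Call a countable set
$X\subset\ct\setminus R_j$ \emph{light} if $\nu_n(\up X)\le\varepsilon/2$ for
all $n$. For $j$ large, $W=W_K\setminus R_j$ is light with probability at least
$1/2$. We show that then $\cost(\ca_j(\varepsilon))\le8/(K-4)$, which gives (C).

\emph{A cover attached to a light set $X$.} Consider the pairs $(I,n)$, where
$I\subset\ct\setminus R_j$ is a finite set of pairwise incomparable points whose
weights $w(z)=\nu_n(\ct_z)$ sum to more than $\varepsilon$. Every
$Z\in\ca_j(\varepsilon)$ contains such a set $I$, namely the set of its minimal
elements. Given $(I,n)$, set
\[
F_X(\tau)=\sum_{z\in I\cap X}w(z)\wedge\tau-\frac12\sum_{z\in I}w(z)\wedge\tau .
\]
This function is continuous and piecewise linear. It vanishes at $0$, and it is
negative for $\tau\ge1$ because $X$ is light. Let $\tau_X$ be the largest $\tau$
with $F_X(\tau)\ge0$, and let $H_X=\{z\in I:\ w(z)>\tau_X\}$. The right
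derivative of $F_X$ at $\tau_X$ is $|H_X\cap X|-|H_X|/2$, and it is negative.
Therefore the set $B=H_X\setminus X$ satisfies
\[
|H_X|<2|B|.
\]
In particular it is not empty. We call it a \emph{fragment} of $X$. Let $\cg(X)$
be the family of fragments of $X$, over all pairs $(I,n)$, which are minimal for
inclusion. This family covers $\ca_j(\varepsilon)$.

\emph{Counting.} Let $V$ be a countable set and $k\ge1$. We claim that there are
at most $4^k$ sets $B\subset V$ of size $k$ such that $V\setminus B$ is light
and $B\in\cg(V\setminus B)$.

Fix one such $B$. Put $X=V\setminus B$, and let $(I,n)$ be a pair producing $B$.
Notice that $B\subset H_X\subset V$. Let $B'$ be another such set, and
$X'=V\setminus B'$. For the same pair $(I,n)$ we have
\[
\sum_{z\in I\cap X'}w(z)\wedge\tau_X\ \ge\
\sum_{z\in I\cap V}w(z)\wedge\tau_X-k\tau_X\ =\
\sum_{z\in I\cap X}w(z)\wedge\tau_X .
\]
Thus $F_{X'}(\tau_X)\ge0$, so $\tau_{X'}\ge\tau_X$ and
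$H_{X'}\subset H_X\subset V$. The fragment $H_{X'}\setminus X'$ of $X'$ is then
contained in $B'$, and it equals $B'$ by minimality. So $B'\subset H_X$. As
$|H_X|<2k$, the claim follows.

\emph{Conclusion.} The relation ``$B$ is a fragment of $X$'' is a projection of
a Borel relation, hence analytic. So the relation $B\in\cg(X)$ is universally
measurable. The set $W$ is Poisson with intensity $K\ell$ on
$\ct\setminus R_j$. The multivariate Mecke formula \cite[Chapter 4]{lp} and the
claim give
\begin{align*}
\E\big[\ind_{\{W\text{ light}\}}\vol(\cg(W))\big]
&=\sum_{k\ge1}K^{-k}\,\E\Big[\sum_{B\subset W,\ |B|=k}
\ind_{\{W\setminus B\text{ light},\ B\in\cg(W\setminus B)\}}\Big]\\
&\le\sum_{k\ge1}(4/K)^k=\frac4{K-4}\cdot
\end{align*}
Hence some light set $X$ satisfies $\vol(\cg(X))\le8/(K-4)$.
\end{proof}

\begin{lem}\label{lem:as}
We have $Y_n(t)\to\Theta(t)$ a.s. for every $t<\infty$ if and only if
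\textup{(W)} and \textup{(C)} hold.
\end{lem}

\begin{proof}
Assume (W) and (C). We have
\[
\nu_n(\up{W_s})\le\nu_n(\up{W_s\cap R_j})+\Delta_j(s).
\]
By \eqref{eq:near} and Lemma \ref{lem:cover}, a.s.
$\nu_n(\up{W_s})\to m(\up{W_s})$ for all $s$. We conclude with \eqref{eq:Y}.

Conversely, (W) holds by Lemma \ref{lem:W}. A.s., the concave functions
$Y_n(\cdot)$ converge everywhere to $\Theta(\cdot)$. For fixed $t$, the limit is
a.s. differentiable at $t$, since $m(\theta=t)=0$ a.s. By \eqref{eq:Y} and
concavity, $\nu_n(\up{W_t})\to m(\up{W_t})$ a.s.

The event $\{W_t\cap R_i=\varnothing\}$ has positive probability and is
independent of $W_t\setminus R_i$. Conditioning on it, we get that a.s., for all
$i$,
\[
\nu_n(\up{W_t\setminus R_i})\to m(\up{W_t\setminus R_i}).
\]
For $j\ge i$,
\[
\Delta_j(t)\le\max_{n\le N}\nu_n(\up{W_t\setminus R_j})
+\sup_{n>N}\nu_n(\up{W_t\setminus R_i}).
\]
Let $j$, then $N$, then $i$ tend to infinity. This gives $\Delta_j(t)\to0$ a.s.,
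and (C) follows from Lemma \ref{lem:cover}.
\end{proof}

\subsection{Proof of Theorems \ref{theo:finite} and \ref{theo:total}}

For $t<\infty$ we have $Y_n(t)\le t$. So $X_n(t)/L_n-Y_n(t)\to0$ a.s. by Lemma
\ref{lem:comp}, and Theorem \ref{theo:finite} follows from Lemmas \ref{lem:W}
and \ref{lem:as}.

We turn to Theorem \ref{theo:total}. By Lemma \ref{lem:comp}, $X_n/L_n$ tends to
$\Theta$ in probability, or a.s., if and only if $Y_n$ does. In that case both
converge in every $L^p$.

\emph{Proof of (i).} The first three statements are equivalent by this remark.
They imply (M), and they imply (W) by Lemma \ref{lem:W}. Conversely, assume (W)
and (M). Since $(1-e^{-th})/h$ is bounded and continuous,
\[
\E[Y_n-Y_n(t)]=\int\frac{e^{-th}}h\,d\nu_n\longrightarrow
\int\frac{e^{-th}}h\,dm=\E[\Theta-\Theta(t)].
\]
The right-hand side tends to $0$ as $t\to\infty$. With Lemma \ref{lem:W}, we get
$Y_n\to\Theta$ in $L^1$.

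\emph{Proof of (ii).} We have $Y_n-Y_n(t)=\int(\theta-t)_+\,d\nu_n$. By Lemma
\ref{lem:as}, it is enough to show that $Y_n\to\Theta$ a.s. implies
$Y_n(t)\to\Theta(t)$ a.s. for all $t<\infty$.

By (i), conditions (W) and (M) hold. Hence the finite measures
$\pi_n=\nu_n/h$ converge weakly to $\pi=m/h$. Let $C_t=\ct\setminus\up{W_t}$.
By \eqref{eq:near} and \eqref{eq:Y}, a.s.
\[
\limsup_n\pi_n(C_t)\le\pi(C_t)\qquad\text{and}\qquad
\limsup_nY_n(t)\le\Theta(t).
\]
By lack of memory, $\E[Y_n\mid\cf_t]=Y_n(t)+\pi_n(C_t)$, and similarly for
$\Theta$. The conditional Fatou lemma gives
\[
\liminf_n\big(Y_n(t)+\pi_n(C_t)\big)\ge\Theta(t)+\pi(C_t)\quad\text{a.s.}
\]
These three inequalities force $Y_n(t)\to\Theta(t)$ a.s.

\emph{Proof of (iii).} The hypothesis says that
$(A_n-L_n\Theta)/\sqrt{L_n}\to0$ in $L^2$. Apply Lemma \ref{lem:comp}~(ii).
\qed

\subsection{Proof of the other statements}

\begin{proof}[Proof of Proposition \ref{prop:criteria}]
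(i) We have $\E[\Delta_j(t)]\le t\int_{\ct\setminus R_j}\nu^*\,d\ell$. If
$\ell(\nu^*>\varepsilon)=\infty$, then a.s. $\Delta_j(1)>\varepsilon$ for all
$j$. Both assertions follow from Lemma \ref{lem:cover}.

(ii) With probability at least $1-k^{-2}$, we have
$\theta\le2^k\log(k^2N_k)$ at all the points counted by $N_k$. The function
$\theta$ is non-increasing along the branches. By the Borel-Cantelli lemma, a.s.
$\theta\le8\omega/h$ near the root. Moreover $\theta$ is a.s. bounded on each set
$\{h>r\}$, because each $N_k$ is finite. This gives (R).

(iii) Fix an integer $p$, and group the indices $n$ into the blocks
$2^{i/p}\le L_n<2^{(i+1)/p}$. Let $n_i^-$ and $n_i^+$ be the first and last
indices of a non-empty block. By \eqref{eq:sum}, $Y_{n_i^\pm}\to\Theta$ a.s. As
$A_n$ is non-decreasing, we have
$2^{-1/p}Y_{n_i^-}\le Y_n\le2^{1/p}Y_{n_i^+}$ inside the block. Let
$p\to\infty$, and use Lemma \ref{lem:comp}.
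\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:root}]
We use the argument behind the continuity principle of potential theory. Set
\[
P_r^\rho(x)=\int\ind_{\{d(x,y)\le r\}}\,\frac{\rho(dy)}{d(x,y)}\cdot
\]
By Egorov's theorem, there are compact sets $K$, with $m(K)$ arbitrarily close
to $1$, on which $P_r^m\to0$ uniformly as $r\to0$. Let $y\in\ct$, and let $y'$
be a nearest point of $K$. Then $d(x,y')\le2d(x,y)$ for all $x\in K$. By
Fubini's theorem,
\[
\int_KP_r^{\nu_n}\,dm\le2\sup_KP_{2r}^m\qquad\text{for all }n .
\]
So \eqref{eq:int} holds for $m$-a.e. root. Under (W), this bound also shows that
$\int\nu_n(dy)/d(x,y)\to\int m(dy)/d(x,y)$ in $m$-measure. Every subsequence
thus has a further subsequence along which (M) holds for a.e. root, and Theorem
\ref{theo:total}~(i) gives convergence in probability.

Conversely, assume convergence in probability. Every subsequence has a further
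one along which it holds conditionally on a.e. root. Then (W) holds along this
last subsequence, and hence along the whole sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sample}]
Let $H$ bound the height, and let $f$ be a Borel function with values in
$[0,1]$. Set $T_n=\ct(U_1,\dots,U_n)$ and $F_n=\int_{T_n}f\,d\ell$, so that
$\E[F_n]=\bar L_n\int f\,d\bar\nu_n$. The parts of $T_n$ lost by deleting one
point $U_i$ are disjoint and have length at most $H$. The Efron-Stein inequality
gives $\mathrm{Var}(F_n)\le H\bar L_n$.

The increments of $\bar L_n$ are at most $H$, so there are indices with
$\bar L_{n_k}\sim k^2$. Along them, $(F_n-\E[F_n])/\bar L_n\to0$ a.s. By
monotonicity this holds along all $n$. Since $\ell(T_n\setminus T_n^*)\le H$, we
get $L_n\sim\bar L_n$ and $\int f\,d\nu_n-\int f\,d\bar\nu_n\to0$ a.s. Take
$f=(\theta\wedge t)/t$ conditionally on the marks, and apply Lemmas
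\ref{lem:comp}, \ref{lem:W} and \ref{lem:as}, the last two to $\bar\nu_n$.
\end{proof}

\subsection{Counterexamples}

Each example is a compact tree built on a segment $\lb\emptyset,o\rb$ of length
$1$. In the first two, $m$ and the $\nu_n$ are carried by $\ct_o$, so that (R)
holds and (W) implies (M).

\begin{ex}[Sampled points: \eqref{eq:AD} holds in $L^p$ but not a.s.]
\label{ex:sample}
Give mass $1/2$ to $o$. For $k\ge1$, generation $k$ consists of $K_k$ new edges
of length $2^{-k}$, whose tips share the mass $2^{-k-1}$ equally. These edges
are grafted on the previous atoms, in numbers proportional to their masses.
The edges allotted to $o$, however, are grafted at the end of an extra edge
$\lb o,o_k\rb$ of length $1/k$. We take $K_0=1$ and $K_k\ge8K_{k-1}$ such that
all these numbers are integers, and we complete the tree.

All edges of generation $k$ have the same mass above them, of order
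$2^{-k}/K_k$. Generation $k$ therefore contributes to $\bar L_n$ a term of order
$2^{-k}\min(K_k,n2^{-k})$, and $\bar L_n\ge c\sqrt n$ for some $c>0$. The mass
above $o_k$ is $O(2^{-k})$, so the extra edges contribute $O(\log n)$. Up to a
vanishing mass, $\bar\nu_n$ is thus a mixture of the uniform laws on the
generations, in which each fixed generation has vanishing weight. These laws
converge to $m$, so (W) holds.

For $n=2^kK_k$, generation $k$ has weight bounded below, and at least half of it
lies above $o_k$. So $\sup_n\bar\nu_n(\ct_z)$ is bounded below on the extra
edges, whose total length is infinite, and (C) fails. By Proposition
\ref{prop:sample} and Theorem \ref{theo:total}, conditionally on the sample,
\eqref{eq:AD} holds in every $L^p$, but it does not hold a.s.
\end{ex}

\begin{ex}[Sharpness of \eqref{eq:sum}]
Let $r_k\downarrow0$, with $r_{k+1}/r_k\to1$ and $\sum_kr_k=\infty$. Graft edges
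$\lb o,o_k\rb$ of length $r_k$, and graft at $o_k$ a star of $4^k$ edges of
length $2^{-k}$. Let $m=\delta_o$, and let $S_n$ be the union of the first $n$
edges and stars, so that $L_n\sim2^{n+1}$. For $x\in\ct_o$,
\[
\E[(\theta(o)-\theta(x))^2]\le d(o,x)\,\E[\theta(o)^3]=6\,d(o,x).
\]
Jensen's inequality gives $D_n^2=O(r_n)$. But $\nu^*$ is bounded below on the
edges $\lb o,o_k\rb$, so (C) fails. In particular
$D_n^2=O(1/\log L_n)$ does not imply a.s. convergence, whereas
$D_n^2=O((\log L_n)^{-1-\varepsilon})$ does.
\end{ex}

\begin{ex}[Sharpness of \eqref{eq:loglog}]
For $k\ge2$, let $x_k\in\lb\emptyset,o\rb$ have height $r_k=(k!)^{-2}$. Graft at
$o$ a star of total length $(k!)^3$, and at $x_k$ a star of total length
$(k!)^3r_k/\log k$, both with edges shorter than $r_k/k^2$. Let $m=\delta_o$,
and let $S_n$ be the union of $\lb x_n,o\rb$ and of the stars of index at most
$n$. Then $L_n\sim(n!)^3$, and the stars at the points $x_k$ contribute
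$O(1/\log n)$ to $\int d\nu_n/h$. So (W) and (M) hold. Condition (C) holds too,
because $\int\nu^*\,d\ell\le1+\sum_kr_k/k^2$.

Set $t_k=r_k^{-1}\log k$. The independent events
$\{W_{t_k}\cap\lb x_{k+1},x_k\rb=\varnothing\}$ have probability at least $1/k$,
so infinitely many occur. The probability that $W_{t_k}$ meets
$\lb\emptyset,x_{k+1}\rb$ is at most $k^{-2}\log k$. So is the mean fraction of
the star at $x_k$ which is cut off by its own marks before time $t_k$. Hence,
for infinitely many $k$, we have $\theta\ge t_k$ on half of this star. It
follows that $\limsup_n\int(\theta-t)_+\,d\nu_n\ge1/2$ for all $t$, and (R)
fails.

Here $\omega\sim\log\log(1/h)$, and the integrals in \eqref{eq:loglog} are
bounded. So $\omega$ cannot be replaced in \eqref{eq:loglog} by a function which
is $o(\omega)$ at the root.
\end{ex}

\section{L\'evy trees}\label{sec:levy}

\subsection{Statement of the result}

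Consider a branching mechanism
\[
\psi(u)=\alpha u+\beta u^2+\int_0^\infty(e^{-ur}-1+ur)\,\Pi(dr),
\]
with $\alpha,\beta\ge0$, $\int(r\wedge r^2)\,\Pi(dr)<\infty$ and
$\int^\infty du/\psi(u)<\infty$. Set $\eta=\psi^{-1}$, which is concave, and
$\phi=\psi'\circ\eta=1/\eta'$.

We recall from Duquesne and Le Gall \cite{dlg} some properties of the excursion
measure $\N$ of the $\psi$-L\'evy tree. The tree is compact. Its mass measure
$\bm$ is carried by the leaves, and its total mass $\sigma\in(0,\infty)$
satisfies $\N[1-e^{-\lambda\sigma}]=\eta(\lambda)$. We have
$\bm=\int_0^\infty\Lambda^a\,da$, where the local time $\Lambda^a$ is carried by
$\{h=a\}$.

\begin{itemize}
\item \emph{Branching property} \cite[Theorem 4.2]{dlg}. Given the tree below
level $a$, the subtrees above this level and their roots form a Poisson point
measure with intensity $\Lambda^a(dz)\,\N[d\ct']$.
\item \emph{Spinal decomposition} \cite[Theorem 4.5]{dlg}. The measure
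$\P^a=e^{\alpha a}\,\N[d\ct]\Lambda^a(dx)$ is a probability. Under $\P^a$, let
$\ct^i$ be the subtrees grafted on the spine $\lb\emptyset,x\rb$, at heights
$u_i$. There is a subordinator $\Sigma$ with Laplace exponent $\psi'-\alpha$
such that, given $\Sigma$, the pairs $(u_i,\ct^i)$ form a Poisson point measure
with intensity $\ind_{[0,a]}(u)\,d\Sigma_u\,\N[d\ct']$.
\end{itemize}
In particular,
\begin{equation}\label{eq:bismut}
\N\big[\Lambda^a(\ct)\,e^{-\lambda\sigma}\big]=e^{-a\phi(\lambda)}.
\end{equation}
We take $m=\bm/\sigma$ and $S_n=T_n^*$, with the $U_i$ of law $m$. We keep the
notation $\N$ when the sample and the marks are added.

\begin{theo}\label{theo:levy}
Set $c_n=\sigma\,\psi^{-1}(n/\sigma)$. We have $\N$-a.e.
\[
\lim_{n\to\infty}\frac{L_n}{c_n}=1\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{X_n^*}{c_n}=\Theta<\infty .
\]
Under any probability measure absolutely continuous with respect to $\N$,
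$(X_n^*-c_n\Theta)/\sqrt{c_n\Theta}$ converges in distribution to $G$.
\end{theo}

In particular (W), (C) and (R) hold $\N$-a.e. For $\psi(u)=cu^\gamma$ with
$\gamma\in(1,2]$, scaling shows that the theorem also holds given $\sigma=r$,
for every $r>0$. The CRT corresponds to $\psi(u)=u^2/2$ and $r=1$.

\subsection{A second moment estimate}

We first sample the leaves at Poisson rate $\lambda\bm$, as in \cite{dw}. Let
$\kappa(z)$ be the number of sampled points in $\ct_z$. We write $\N_q$ for $\N$
when $\theta$ is replaced by $\theta\wedge q$. Let $E$ be either
$\{1,2,\dots\}$ or $\{1\}$, and set $w=\N[\kappa(\emptyset)\in E]$. Thus
$w=\eta(\lambda)$ in the first case, and
$w=\lambda\eta'(\lambda)\le\eta(\lambda)$ in the second. For $K>0$, set
\[
P=\int_{\{h\le K\}}\theta\,\ind_{\{\kappa\in E\}}\,d\ell
\qquad\text{and}\qquad
Q=w\int_{\{h\le K\}}\theta\,d\bm .
\]

\begin{lem}\label{lem:second}
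For $q<\infty$, with $\eta=\eta(\lambda)$ and $\phi=\phi(\lambda)$, we have
\[
\N_q[P]=\N_q[Q]\le\eta\,\big(1+\log^+(qK)\big)
\qquad\text{and}\qquad
\N_q[(P-Q)^2]\le\frac{4q\eta}{\phi}\cdot
\]
\end{lem}

\begin{proof}
Let $(z_i,\ct^i)$ be the subtrees above level $a$, with their roots, and let
$\kappa_i$ be the number of sampled points in $\ct^i$. Set
\[
B_a=\sum_i\theta(z_i)\ind_{\{\kappa_i\in E\}}-w\int\theta\,d\Lambda^a .
\]
Only countably many levels contain a branching point, so
$P-Q=\int_0^KB_a\,da$. By the branching property, $B_a$ is a compensated Poisson
integral given the marked tree below $a$. Hence $\N_q[B_a]=0$ and
$\N_q[B_a^2]\le\eta q^2$. The first assertion follows, since
$\N_q[\int\theta\,d\Lambda^a]\le(1-e^{-qa})/a$.

For a.e. $u>0$, $B_{a+u}$ is the sum of the variables $B_u$ of the trees
$\ct^i$, in which $\theta$ starts from $\theta(z_i)$. The covariance formula for
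Poisson integrals gives
\[
\N_q[B_aB_{a+u}]=\N_q\Big[\int\theta\,g(\theta)\,d\Lambda^a\Big],
\qquad\text{where }g(s)=\N_s\big[\ind_{\{\kappa(\emptyset)\in E\}}B_u\big].
\]
We claim that $g(s)\le s\eta e^{-\phi u}$. If $E=\{1,2,\dots\}$, we use
$\N_s[B_u]=0$ and \eqref{eq:bismut}:
\[
g(s)=-\N_s\big[\ind_{\{\kappa(\emptyset)=0\}}B_u\big]
=\eta\,\N_s\Big[e^{-\lambda\sigma}\int\theta\,d\Lambda^u\Big]
\le s\eta e^{-\phi u}.
\]
If $E=\{1\}$, we drop the negative term of $B_u$. The only sampled point must
then lie above level $u$, so
\[
g(s)\le s\lambda\,\N\big[e^{-\lambda\sigma}\bm(h>u)\big]
=s\,\frac\lambda\phi\,e^{-\phi u}\le s\eta e^{-\phi u}.
\]
Finally $\N_q[\int\theta^2\,d\Lambda^a]\le\int_0^q2se^{-sa}\,ds$, whose integral
over $a>0$ is $2q$. Integrating in $a$ and $u$ gives the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{theo:levy}}

Since $\bm=\int\Lambda^a\,da$ and $0<\sigma<\infty$, it is enough to work under
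$\P^a$ for a fixed $a$. We couple the samples through a Poisson point measure
with intensity $\bm(dy)\,d\lambda$. Its points, in order of arrival, are the
$U_i$, and they arrive at rate $\sigma$. Let $T^*(\lambda)$ be the convex hull
of the points arrived by time $\lambda$, and let
$A[\lambda]=\int_{T^*(\lambda)}\theta\,d\ell$.

\emph{Decomposition along the spine.} Fix $K>1$. Let $\Omega_K$ be the event
that $\Sigma$ has no jump larger than $K$ on $[0,a]$ and that no $\ct^i$ is
higher than $K$. We have $\P^a(\Omega_K)\to1$ as $K\to\infty$. In the sums below
we omit the trees grafted at jumps larger than $K$, so that $d\Sigma_u$ has mean
at most $C\,du$. The constants $C$ depend only on $\psi$, $a$ and $K$.

Let $\lambda_0$ be large, and set $\eta_0=\eta(\lambda_0)$ and
$\varepsilon=1/\eta_0$. For $\lambda\in[\lambda_0,K\lambda_0]$ we have
$\eta(\lambda)\le K\eta_0$. Write $\theta(u)$ for the value of $\theta$ at
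height $u$ on the spine. Let $P_i(\lambda)$ and $Q_i(\lambda)$ be the variables
of Lemma \ref{lem:second} for $\ct^i$, with $q=\theta(u_i)$ and
$E=\{1,2,\dots\}$. Set
\[
V(\lambda)=\sum_{u_i>\varepsilon}\big(P_i(\lambda)-Q_i(\lambda)\big),\qquad
J=\int_{u^*}^a\theta(u)\,du+\sum_{u_i\le\varepsilon}(P_i+Q_i)(K\lambda_0).
\]
Here $u^*>0$ is the lowest height $u_i$ such that $\ct^i$ is sampled by time
$K\lambda_0$, and $u^*=a$ if there is none. Let $V^1(\lambda)$ be defined like
$V(\lambda)$, with $E=\{1\}$.

For $\lambda_0$ large enough (depending on the realization), trees at two
different heights are sampled by time $\lambda_0$. Then $T^*(\lambda)$ contains
the whole sampled part of each $\ct^i$. In that case, on $\Omega_K$,
\begin{equation}\label{eq:dec}
\big|A[\lambda]-\eta(\lambda)\sigma\Theta\big|\le|V(\lambda)|+J
\qquad\text{for all }\lambda\in[\lambda_0,K\lambda_0].
\end{equation}

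We have $\E[\theta(u)]=1/u$ and
$\P^a(u^*\le u)\le u\,\phi(K\lambda_0)\le Cu\eta_0$, because $\psi'$ is concave.
With the first part of Lemma \ref{lem:second}, we get
\[
\E[J]\le\int_0^a(1\wedge Cu\eta_0)\,\frac{du}u
+C\eta_0\int_0^\varepsilon\big(1+\log(1+K/u)\big)\,du\le C\log\eta_0 .
\]
The same first moment bound, integrated over $[0,a]$, shows that
$\Theta<\infty$ a.s.

Given $\Sigma$ and the marks of the spine, $V(\lambda)$ and $V^1(\lambda)$ are
centered Poisson integrals. By the second part of Lemma \ref{lem:second},
\begin{equation}\label{eq:V}
\E[V(\lambda)^2]+\E[V^1(\lambda)^2]\le
\frac{C\eta_0}{\psi'(\eta_0)}\int_\varepsilon^a\frac{du}u
\le C\,\frac{\eta_0\log\eta_0}{\psi'(\eta_0)}=o(\eta_0).
\end{equation}
The last equality holds because $\psi(v)\le v\psi'(v)$ gives
\[
\frac{\log u}{2\psi'(u)}\le\int_{\sqrt u}^u\frac{dv}{v\psi'(v)}
\le\int_{\sqrt u}^\infty\frac{dv}{\psi(v)}\xrightarrow[u\to\infty]{}0 .
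\]

\emph{Strong law.} Take $\lambda=\lambda_0=\psi(k^3)$. The right-hand side of
\eqref{eq:dec}, divided by $k^3$, has mean $O(k^{-3/2})$, which is summable.
Since $A[\cdot]$ is non-decreasing and $K$ is arbitrary,
$A[\lambda]/\eta(\lambda)\to\sigma\Theta$ a.s. The $n$-th point arrives at a time
equivalent to $n/\sigma$, and $\eta$ is concave. So $A_n/c_n\to\Theta$ a.s.

The same computation with $\theta$ replaced by $1$ gives $L_n/c_n\to1$. In that
case the two bounds of Lemma \ref{lem:second} become $K\eta$ and $2K\eta/\phi$.
The set $T_n^*$ is at positive distance from the root, so Lemma
\ref{lem:comp}~(i) applies conditionally on the tree and the sample. It gives
$X_n^*/c_n\to\Theta$ a.s.

\emph{Central limit theorem.} By Lemma \ref{lem:comp}~(ii), it remains to show
that $(A_n-c_n\Theta)/\sqrt{c_n}\to0$ in probability. For this we need
\eqref{eq:dec} at a random value of $\lambda$.

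Let $\ch$ be generated by the tree, the spine, $\Sigma$ and the marks. Let
$\bar V(\lambda)$ and $v(\lambda)$ be the mean and variance of $V(\lambda)$
given $\ch$. Given $\ch$, the variable $\kappa(z)$ is Poisson with mean
$\lambda\bm(\ct_z)$. So the derivative in $\lambda$ of the probability of
$\{\kappa(z)\ge1\}$ is $1/\lambda$ times the probability of $\{\kappa(z)=1\}$.
Therefore
\[
\bar V(\lambda)=\bar V(\lambda_0)+\int_{\lambda_0}^\lambda
\E[V^1(s)\mid\ch]\,\frac{ds}s\cdot
\]
By \eqref{eq:V},
$\E[\sup_{[\lambda_0,K\lambda_0]}|\bar V|]=o(\sqrt{\eta_0})$.

Given $\ch$, the events $\{\kappa(z)\ge1\}$ and $\{\kappa(z')\ge1\}$ are
independent if $z$ and $z'$ are incomparable. If $z\preceq z'$, their covariance
is
\[
e^{-\lambda\bm(\ct_z)}\big(1-e^{-\lambda\bm(\ct_{z'})}\big).
\]
Hence $v(\lambda)\le Kv(\lambda_0)$ on $[\lambda_0,K\lambda_0]$, and
$\E[v(\lambda_0)]=o(\eta_0)$ by \eqref{eq:V}. It follows that
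\begin{equation}\label{eq:random}
\E[|V(\lambda)|]=o(\sqrt{\eta_0})\quad\text{for every $\ch$-measurable }
\lambda\in[\lambda_0,K\lambda_0].
\end{equation}

Since $\eta(n)=o(n)$, we can choose $s_n\to\infty$ with $s_n^2\eta(n)=o(n)$. Set
$\lambda^\pm=(n\pm s_n\sqrt n)/\sigma$ and $\lambda_0=n/\sqrt K$. On
$\{K^{-1/3}\le\sigma\le K^{1/3}\}$, both $\lambda^\pm$ belong to
$[\lambda_0,K\lambda_0]$ for $n$ large. With probability tending to $1$, the
$n$-th point arrives between them, so that
$A[\lambda^-]\le A_n\le A[\lambda^+]$. By concavity,
\[
\eta(\lambda^+)-\eta(\lambda^-)=O\big(\eta(n)s_n/\sqrt n\big)
=o\big(\sqrt{\eta(n)}\big).
\]
We conclude with \eqref{eq:dec} and \eqref{eq:random}, and then let
$K\to\infty$.
\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:comp} (i)}

We omit $t$ from the notation, and set $b_n=\E[A_n]$. Since $\theta(x)$ is
exponential, $\|\theta(x)\wedge t\|_p\le C_p\,\E[\theta(x)\wedge t]$. By
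Minkowski's inequality, for every measure $\rho$,
\begin{equation}\label{eq:mink}
\Big\|\int\theta\wedge t\,d\rho\Big\|_p\le
C_p\,\E\Big[\int\theta\wedge t\,d\rho\Big].
\end{equation}
As $X_n-A_n$ is a compensated counting process, $\E[X_n]=b_n$ and
$\E[(X_n-A_n)^2]=b_n$. For $p\ge2$, the Burkholder-Rosenthal inequality gives
$\E[|X_n-A_n|^p]\le C_p(b_n^{p/2}+b_n)$. So $X_n$ and $A_n$ both have mean $b_n$
and $L^p$ norms $O(b_n+1)$.

By the Paley-Zygmund inequality, when $b_n\ge1$ each of them exceeds $b_n/2$
with probability bounded below. Tightness therefore forces $b_n=O(c_n)$, which
gives the $L^p$ bounds.

If $(b_n)$ is bounded, the non-decreasing sequences $X_n$ and $A_n$ have finite
limits, and we are done. Otherwise, let $n_k^-$ and $n_k^+$ be the first and
last indices with $k^2\le b_n<(k+1)^2$, when there are some. By \eqref{eq:mink},
the variables $X_{n_k^\pm}-A_{n_k^\pm}$ and $A_{n_k^+}-A_{n_k^-}$ have second
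moments $O(k^2)$. Hence they are a.s. $o(k^2)$. By monotonicity,
$X_n-A_n=o(b_n)=o(c_n)$ a.s.
\qed

\subsection{Proof of Lemma \ref{lem:comp} (ii)}

Fix $u\in{\mathbb R}$, $K>0$ and $j\ge1$. Let $\ch_j$ be generated by the marks
in the box $R_j\times(0,j]$. Let $X_n'(s)$ count the records in
$S_n\times(0,s]$ outside this box, and let $A_n'(s)$ be its compensator. It is
still the compensator in the filtration $(\cf_s\vee\ch_j)$. The differences
$X_n-X_n'$ and $A_n-A_n'$ are bounded by a finite variable which does not depend
on $n$.

The process
\[
\exp\Big(iuX_n'(s)/\sqrt{c_n}-\big(e^{iu/\sqrt{c_n}}-1\big)A_n'(s)\Big),
\qquad s\ge0,
\]
is a local martingale. When stopped at the time $A_n'$ reaches $Kc_n$, it is
bounded by $e^{Ku^2/2}$. Its terminal value $M_{n,j}$ thus satisfies
$\E[M_{n,j}\mid\ch_j]=1$. Set $Z_n=(X_n-A_n)/\sqrt{c_n}$. On $\{\Xi<K\}$, we have
$M_{n,j}-\exp(iuZ_n+u^2\Xi/2)\to0$ in probability.

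Let $\zeta$ be a bounded function of the marks which vanishes outside
$\{\Xi<K\}$. Then
\[
\limsup_n\big|\E[\zeta e^{iuZ_n+u^2\Xi/2}]-\E[\zeta]\big|
\le\big(1+e^{Ku^2/2}\big)\,\big\|\zeta-\E[\zeta\mid\ch_j]\big\|_1 .
\]
The right-hand side tends to $0$ as $j\to\infty$. Replacing $\zeta$ by
$\zeta e^{-u^2\Xi/2}$ and letting $K\to\infty$, we get
$\E[\zeta e^{iuZ_n}]\to\E[\zeta e^{-u^2\Xi/2}]$ for every bounded $\zeta$. This
is the stable convergence.
\qed

\begin{thebibliography}{99}

\bibitem{ad1} R. Abraham and J.-F. Delmas. Record process on the continuum
random tree. \emph{ALEA} 10, 2013. arXiv:1107.3657.

\bibitem{ad2} R. Abraham and J.-F. Delmas. The forest associated with the
record process on a L\'evy tree. \emph{Stochastic Process. Appl.} 123, 2013.
arXiv:1204.2357.

\bibitem{abh} L. Addario-Berry, N. Broutin and C. Holmgren. Cutting down trees
with a Markov chainsaw. \emph{Ann. Appl. Probab.} 24, 2014. arXiv:1110.6455.

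\bibitem{ap} D. Aldous and J. Pitman. The standard additive coalescent.
\emph{Ann. Probab.} 26, 1998.

\bibitem{bmm} W. Bednorz, R. Martynek and R. Meller. The suprema of selector
processes with the application to positive infinitely divisible processes.
arXiv:2212.14636.

\bibitem{bm} J. Bertoin and G. Miermont. The cut-tree of large Galton-Watson
trees and the Brownian CRT. \emph{Ann. Appl. Probab.} 23, 2013.
arXiv:1201.4081.

\bibitem{bw} N. Broutin and M. Wang. Cutting down $\mathbf p$-trees and
inhomogeneous continuum random trees. \emph{Bernoulli} 23, 2017.
arXiv:1408.0144.

\bibitem{d} D. Dieuleveut. The vertex-cut-tree of Galton-Watson trees
converging to a stable tree. \emph{Ann. Appl. Probab.} 25, 2015.
arXiv:1312.5525.

\bibitem{dlg} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects
of L\'evy trees. \emph{Probab. Theory Related Fields} 131:553--603, 2005.

\bibitem{dw} T. Duquesne and M. Winkel. Growth of L\'evy trees. \emph{Probab.
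Theory Related Fields} 139, 2007.

\bibitem{h} P. Hoscheit. Fluctuations for the number of records on subtrees of
the continuum random tree. arXiv:1212.5434.

\bibitem{j} S. Janson. Random cutting and records in deterministic and random
trees. \emph{Random Structures Algorithms} 29, 2006.

\bibitem{lp} G. Last and M. Penrose. \emph{Lectures on the Poisson process}.
Cambridge University Press, 2017.

\bibitem{lvw} W. L\"ohr, G. Voisin and A. Winter. Convergence of bi-measure
${\mathbb R}$-trees and the pruning process. \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 51:1342--1368, 2015.

\bibitem{mm} A. Meir and J. W. Moon. Cutting down random trees. \emph{J.
Austral. Math. Soc.} 11, 1970.

\bibitem{pp} J. Park and H. T. Pham. On a conjecture of Talagrand on selector
processes and a consequence on positive empirical processes. \emph{Ann. of
Math.} 199, 2024. arXiv:2204.10309.

\end{thebibliography}

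\end{document}
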